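\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\dl}{\mathtt{l}}
\newcommand{\dr}{\mathtt{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\coef}{\operatorname{coef}}

\begin{document}
\title{A Short Proof of the Performance Bounds for Finite-Length BATS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Batched sparse (BATS) codes combine a fountain-like outer code with random linear network coding. Zhu, Yang, Jiang, and Zhao gave a closed-form upper bound on the error probability of a BATS code with a regular low-density parity-check (LDPC) precode under joint belief propagation (BP) decoding. Their proof runs the decoder backward and counts partial Tanner graphs recursively. In this paper, we give a short, self-contained proof of the same bound for all parameters, including the expurgated ensembles. We consider a largest stopping set of the joint graph. Its maximality forces a triangular pattern in the precode, and the bound follows from one inclusion--exclusion and one first-moment count. The proof also puts the bound in a form in which the number of batches occurs only as an exponent. A short proof of the companion bound for maximum-likelihood (ML) decoding is included.
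\end{abstract}

\begin{IEEEkeywords}
BATS codes, LDPC precodes, stopping sets, finite-length analysis, union bound.
\end{IEEEkeywords}

\section{Introduction}
Batched sparse (BATS) codes~\cite{BATS} carry data across lossy networks in small groups of coded symbols, called \emph{batches}. Each batch depends on a random subset of the source symbols, and the network mixes symbols only within a batch. The source symbols are usually protected by a precode. If this is a low-density parity-check (LDPC) code, a belief propagation (BP) decoder can alternate between solving batches and solving parity checks.

This alternation is the main difficulty in a finite-length analysis. Zhu, Yang, Jiang, and Zhao~\cite{ZYJZ} obtained a closed-form upper bound on the error probability of the joint BP decoder \cite[Theorem~1]{ZYJZ}, and a second bound for maximum-likelihood (ML) decoding \cite[Theorem~2]{ZYJZ}. They used both to design degree distributions. The BP bound is the harder result, and its derivation is spread over four appendices. Our purpose is to give a simpler proof of it.

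\subsection{Related Works}
Exact recursions for BP decoding without a precode are due to Karp \emph{et al.}~\cite{KLS} for LT codes and to Yang \emph{et al.}~\cite{YNY} for BATS codes. The latter paper also writes the exact error probability as a sum of $n$th powers, where $n$ is the number of batches. Shokrollahi~\cite{Raptor} treated Raptor codes whose two components are decoded one after the other.

Di \emph{et al.}~\cite{DPTRU} showed that BP decoding of an LDPC code halts on the largest stopping set among the erased symbols. Our use of a largest stopping set comes from that result. Richardson and Urbanke~\cite{MCT} count undecodable erasure patterns by a recursion that reverses the decoder, and the argument of~\cite{ZYJZ} follows that approach. For ML decoding of Raptor codes, union bounds in terms of the weight enumerator of the precode were given by L\'azaro \emph{et al.}~\cite{LLBP}. We know of no proofs of the two bounds of~\cite{ZYJZ} other than the original ones.

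\subsection{Summary of Results}
We prove both bounds exactly as stated in~\cite{ZYJZ}, using only elementary probability and linear algebra. With its optional lemmas left out, the original proof of the BP bound has three stages. We replace them as follows.

\begin{enumerate}
\item \emph{Structure of a failure.} In \cite[Lemma~8]{ZYJZ}, the Tanner graph is rebuilt from the residual graph one node at a time, and three constraints are carried through the induction. We do not follow the decoder. We use only the fact that a largest stopping set cannot be enlarged (Lemma~\ref{lem:max}). The same choice handles expurgation.

\item \emph{The batches.} In \cite[Appendix~A]{ZYJZ}, the undecoded batches are enumerated, the degree distribution of the others is conditioned, and a lemma on unions of random sets is applied. We compute the required probability directly from events that factor over the batches (Lemma~\ref{lem:batch}). No set of batches is enumerated and no degree distribution is conditioned.

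\item \emph{The precode.} In \cite[Lemma~7]{ZYJZ}, a recursive inequality for numbers of labeled subgraphs is derived, normalized, and then tightened by a separate argument. We identify the outcome as a first-moment bound whose factors are hypergeometric probabilities (Lemma~\ref{lem:ldpc}).
\end{enumerate}

Several ingredients are taken from~\cite{ZYJZ}: the pair of sets $(\cA,\cX)$ over which we sum, the assignment of one parity check to each node of $\cX$, and the use of inclusion--exclusion, which appears in the second proof of their Lemma~5. For ML decoding we use the same union bound as~\cite{ZYJZ}. The saving there is smaller, and consists mainly in avoiding the rank distribution of random matrices.

\subsection{Paper Organization}
Section~\ref{sec:prelim} describes the codes and decoders. Section~\ref{sec:bounds} states the bounds, and Section~\ref{sec:concl} concludes. The complete proofs are in Appendices~\ref{app:bp} and~\ref{app:ml}.

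\subsection{Notations}
We write $\coef\{f(x),x^i\}$ for the coefficient of $x^i$ in $f$, and $(u)_j=u(u-1)\cdots(u-j+1)$. Empty sums are $0$, empty products are $1$, and $0^0=1$. We set $\binom{u}{k}=0$ unless $0\le k\le u$.

\section{Preliminaries}\label{sec:prelim}
We recall the model of \cite[Sec.~II]{ZYJZ}.

\subsection{BATS Codes}
A word $\bv\in\mathbb{F}_q^K$ of a linear precode is to be transmitted. Its coordinates are indexed by a set $\cV$ of $K$ \emph{variable nodes} (VNs). A \emph{batch} of size $M$ is a random triple $(\cI,\bG,\bH)$ drawn as follows. A degree $d\in\{1,\dots,K\}$ is chosen with probability $\Psi_d$, and $\cI$ is a uniform $d$-subset of $\cV$. The generator matrix $\bG$ is uniform in $\mathbb{F}_q^{d\times M}$, with rows indexed by $\cI$. The transfer matrix $\bH$ has $M$ rows, is independent of $(\cI,\bG)$, and has rank $s$ with probability $h_s$. The receiver learns $\cI$, $\bG\bH$, and $\bv_{\cI}\bG\bH$. There are $n$ batches, independent of one another and of the precode.

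Let $\cS\subseteq\cV$. A batch \emph{misses} $\cS$ if $\cI\cap\cS=\emptyset$. It is \emph{stuck on} $\cS$ if the rows of $\bG\bH$ indexed by $\cI\cap\cS$ are linearly dependent. These two cases exclude each other. We call $\cS$ \emph{B-stopping} if every batch misses $\cS$ or is stuck on $\cS$.

\subsection{Ensembles}
The $(\dl,\dr)$-regular LDPC ensemble has $m=K\dl/\dr$ \emph{check nodes} (L-CNs). Each VN has $\dl$ sockets and each L-CN has $\dr$ sockets. The edges are given by a uniform bijection between the two sets of sockets, and they carry independent uniform labels from $\mathbb{F}_q\setminus\{0\}$. Each L-CN requires the sum of label times symbol over its edges to vanish. Parallel edges are counted with multiplicity. The case $\dl=0$ means that there is no precode.

We call $\cS$ \emph{L-stopping} if no L-CN has exactly one edge to $\cS$. A \emph{joint stopping set} is a set that is both B-stopping and L-stopping.

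Expurgation with parameter $\nu_{\min}\ge1$ is done in~\cite{ZYJZ} by means of dummy symbols, following~\cite{DRU}. Every graph is kept, and a set $\cD\subseteq\cV$ is chosen that meets every nonempty L-stopping set of size less than $\nu_{\min}$. The symbols in $\cD$ are fixed and known to the receiver. The rule for choosing $\cD$ will not matter. For $\nu_{\min}=1$ we take $\cD=\emptyset$.

\subsection{BP Decoding and ML Decoding}
The BP decoder maintains the set $\cS$ of unknown VNs, which is initially $\cV\setminus\cD$. A batch that neither misses $\cS$ nor is stuck on $\cS$ determines its unknown symbols. So does an L-CN with exactly one edge to $\cS$. The decoder removes such symbols from $\cS$ for as long as it can. It therefore halts only on a joint stopping set,\footnote{This remains true for a decoder that first merges parallel edges by adding their labels, since an L-CN with exactly one edge to $\cS$ can still be solved. The proof thus covers both conventions.} and it fails if this set is nonempty.

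The ML decoder fails if more than one word of the precode agrees with the received data. The two failure probabilities, averaged over the batches and the precode, are denoted by $P_{\mathsf E}^{\rm BP}$ and $P_{\mathsf E}^{\rm ML}$.

\section{Performance Bounds for BP and ML Decoding}\label{sec:bounds}
We first introduce the quantities that appear in the bounds. The index set $\cI$ of a batch lies in a given set of $k$ VNs with probability
\begin{equation}\label{eq:alpha}
\alpha_k=\sum_{d=1}^{K}\Psi_d\frac{\binom kd}{\binom Kd}.
\end{equation}
Given $\cI$ and $\bH$, the rows of $\bG\bH$ are independent uniform vectors in the row space of $\bH$. Averaging over the rank of $\bH$, any $k$ specified rows are linearly independent with probability $\hbar'_k=\sum_{s=k}^{M}h_s\prod_{i=0}^{k-1}(1-q^{i-s})$. Hence a batch is stuck on a given set of $a$ VNs with probability
\begin{equation}\label{eq:beta}
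\beta_a=\sum_{d=1}^{K}\Psi_d\sum_{k=1}^{\min\{a,d\}}(1-\hbar'_k)\frac{\binom ak\binom{K-a}{d-k}}{\binom Kd}.
\end{equation}

The precode enters through $s_{\max}(a)=\lfloor (K-a)\dl/\dr\rfloor$ and
\begin{equation}\label{eq:L}
L(a,j)=\sum_{c=0}^{m}\min\left\{\binom mc\hat p(a,0,c),\ \binom m{c+j}\hat p(a,j,c)\right\}.
\end{equation}
Here $\hat p(a,j,c)=0$ for $a<\nu_{\min}$, and otherwise
\begin{align}
\hat p(a,j,c)&=\frac{\coef\{((1+x)^{\dr}-1-\dr x)^c,x^{a\dl}\}}{\binom{K\dl}{a\dl}}\prod_{t=1}^{j}t(c+t)\rho_t,\label{eq:phat}\\
\rho_t&=\frac{\dr\binom{(m-j+t-1)\dr-(a+t-1)\dl}{\dl-1}\,\dl!}{\prod_{i=0}^{\dl-1}(K\dl-(a+t-1)\dl-i)}.\label{eq:rho}
\end{align}

The next two definitions are needed only to state the bound in its original form. If $\alpha_v>0$, let $\Phi^{(v)}_0=0$ and $\Phi^{(v)}_d=\Psi_d\binom vd/\bigl(\alpha_v\binom Kd\bigr)$ for $1\le d\le v$. If $\alpha_v=0$, let $\bm\Phi^{(v)}$ be the point mass at $d=0$. Put
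\begin{equation}\label{eq:U}
U(u;v,s,\bm\Phi^{(v)})=\binom vu\sum_{k=0}^{u}(-1)^{u-k}\binom uk\left(\sum_{d=0}^{k}\Phi^{(v)}_d\frac{\binom kd}{\binom vd}\right)^{s}.
\end{equation}
In the sums below, terms with $j>K-a$ can occur only if $\dl>\dr$, and they are read as zero.

\begin{theorem}[{\cite[Theorem~1]{ZYJZ}}]\label{thm:bp}
For a BATS code whose precode is drawn from the $(\dl,\dr)$-regular ensemble with expurgation parameter $\nu_{\min}$, we have $P_{\mathsf E}^{\rm BP}\le\min\{1,f_{\rm BP}\}$, where
\begin{equation}\label{eq:original}
f_{\rm BP}=\sum_{a=1}^{K}\sum_{b=0}^{n}\binom Ka\binom nb\alpha_{K-a}^{\,n-b}\beta_a^{\,b}\sum_{j=0}^{s_{\max}(a)}L(a,j)\,U(K-a-j;K-a,n-b,\bm\Phi^{(K-a)}).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bp}. In outline, a failure yields two disjoint sets of VNs, of sizes $a$ and $j$, that satisfy one condition on the batches and one on the precode. The first condition has probability
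\begin{equation}\label{eq:W}
W(a,j)=\sum_{k=0}^{K-a-j}(-1)^{K-a-j-k}\binom{K-a-j}{k}(\beta_a+\alpha_k)^n,
\end{equation}
and the second has probability at most $L(a,j)$. The union bound gives
\begin{equation}\label{eq:short}
P_{\mathsf E}^{\rm BP}\le\sum_{a=\nu_{\min}}^{K}\sum_{j=0}^{s_{\max}(a)}\binom Ka\binom{K-a}{j}W(a,j)L(a,j),
\end{equation}
and the right-hand side equals $f_{\rm BP}$ by the binomial theorem.
\end{proof}

\begin{remark}
The form \eqref{eq:short} has no sum over $b$. It expresses $f_{\rm BP}$ as a linear combination of at most $K(K+1)/2$ powers $(\beta_a+\alpha_k)^n$, with coefficients that depend only on $K$, $\dl$, $\dr$, and $\nu_{\min}$. The signs in \eqref{eq:W} alternate, so numerical evaluation may need extended precision.
\end{remark}

\begin{theorem}[{\cite[Theorem~2]{ZYJZ}}]\label{thm:ml}
Consider a BATS code with a fixed or random linear precode whose expected number of words of weight $w$ is $A_w$. Let $\tilde\pi_w=\alpha_{K-w}+(1-\alpha_{K-w})\sum_{s=0}^{M}h_sq^{-s}$. Then
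\begin{equation}\label{eq:ml}
P_{\mathsf E}^{\rm ML}\le\min\left\{1,\ \sum_{w=1}^{K}\left[\frac{A_w}{q-1}\bigl(\tilde\pi_w^{\,n}-\alpha_{K-w}^{\,n}\bigr)+\min\left\{\frac{A_w}{q-1},\binom Kw\right\}\alpha_{K-w}^{\,n}\right]\right\}.
\end{equation}
For the $(\dl,\dr)$-regular ensemble with $\nu_{\min}=1$,
\begin{equation}\label{eq:we}
A_w=\binom Kw\frac{\coef\{g(x)^m,x^{w\dl}\}}{\binom{K\dl}{w\dl}(q-1)^{(\dl-1)w}},\qquad g(x)=\frac{(1+(q-1)x)^{\dr}+(q-1)(1-x)^{\dr}}{q}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ml}.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollaries~1 and~2]{ZYJZ}}]
Without a precode, $P_{\mathsf E}^{\rm BP}\le\sum_{a=1}^{K}\binom KaW(a,0)$, and \eqref{eq:ml} holds with $A_w=\binom Kw(q-1)^w$.
\end{corollary}
\begin{proof}
Take $\dl=0$ and $\nu_{\min}=1$. Then $m=s_{\max}(a)=0$ and $L(a,0)=1$.
\end{proof}

\section{Conclusion}\label{sec:concl}
The BP bound of Zhu \emph{et al.} is a union bound over pairs of disjoint sets of VNs. The interaction between the batches and the precode enters only through the maximality of one stopping set. After that step, the two parts of the code are independent, and each is handled by a single direct calculation.

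\appendices
\section{Derivation of the Bound for BP Decoding}\label{app:bp}
We prove one deterministic lemma, compute the two probabilities, and then combine them.

\subsection{Largest Stopping Sets}
For $\cA\subseteq\cV$, let $\cX(\cA)$ be the set of VNs outside $\cA$ that are not used by any batch missing $\cA$. This set depends only on the batches.

\begin{definition}[Schedule]
Let $\cA,\cX\subseteq\cV$ be disjoint, with $|\cA|=a$ and $|\cX|=j$. A \emph{schedule} for $(\cA,\cX)$ is an ordering $x_1,\dots,x_j$ of $\cX$ together with L-CNs $C_1,\dots,C_j$ such that each $C_t$ has exactly one edge to $x_t$ and no edge to $\cA\cup\{x_1,\dots,x_{t-1}\}$. For $j=0$, the empty list is a schedule.
\end{definition}

The L-CNs of a schedule are distinct and have no edge to $\cA$. Counting their edges gives $j\dr\le(K-a)\dl$, that is, $j\le s_{\max}(a)$.

\begin{lemma}\label{lem:max}
If $\cA$ is a joint stopping set of largest size, then $(\cA,\cX(\cA))$ has a schedule.
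\end{lemma}
\begin{proof}
Let $\emptyset\ne\cS\subseteq\cX(\cA)$. A batch stuck on $\cA$ is stuck on $\cA\cup\cS$, and a batch missing $\cA$ misses $\cA\cup\cS$. So $\cA\cup\cS$ is B-stopping, and by maximality it is not L-stopping. Thus some L-CN $C$ has exactly one edge to $\cA\cup\cS$. Since $\cA$ is L-stopping, this edge ends at some $x\in\cS$. Apply this to $\cS=\cX(\cA)$ to obtain the last pair $(x_j,C_j)$, then to $\cX(\cA)\setminus\{x_j\}$ to obtain $(x_{j-1},C_{j-1})$, and so on.
\end{proof}

\subsection{Probabilities for the Batches and the Precode}
Fix disjoint sets $\cA,\cX\subseteq\cV$ with $|\cA|=a\ge\nu_{\min}$ and $|\cX|=j$.

\begin{lemma}\label{lem:batch}
The probability that $\cA$ is B-stopping and $\cX(\cA)=\cX$ equals $W(a,j)$.
\end{lemma}
\begin{proof}
Put $\cY=\cV\setminus(\cA\cup\cX)$. For $\cT\subseteq\cY$, let $E_{\cT}$ be the event that every batch is stuck on $\cA$ or has $\cI\subseteq\cT$. The two alternatives exclude each other, so $\Pr\{E_{\cT}\}=(\beta_a+\alpha_{|\cT|})^n$. The event in the lemma says that the index sets of the batches not stuck on $\cA$ have union exactly $\cY$. It is therefore $E_{\cY}\setminus\bigcup_{y\in\cY}E_{\cY\setminus\{y\}}$. Since $E_{\cT}\cap E_{\cT'}=E_{\cT\cap\cT'}$, inclusion--exclusion gives its probability as
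\[
\sum_{\cT\subseteq\cY}(-1)^{|\cY|-|\cT|}(\beta_a+\alpha_{|\cT|})^n=W(a,j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ldpc}
The probability that $\cA$ is L-stopping and $(\cA,\cX)$ has a schedule is at most $L(a,j)$.
\end{lemma}
\begin{proof}
The edges of $\cA$ occupy a uniform $a\dl$-subset of the $K\dl$ check sockets. The polynomial $(1+x)^{\dr}-1-\dr x$ enumerates the ways to occupy at least two sockets of one L-CN. So $\cA$ is L-stopping with exactly $c$ neighboring L-CNs with probability $\binom mc\hat p(a,0,c)$. Condition on any such placement of the edges of $\cA$.

There are $j!\,(m-c)_j$ candidates for a schedule, each consisting of an ordering $x_1,\dots,x_j$ of $\cX$ and distinct non-neighbors $C_1,\dots,C_j$ of $\cA$. Fix one, and reveal the edges of $x_1,\dots,x_j$ in turn. The VN $x_t$ takes a uniform $\dl$-subset of the $F_t=(K-a-t+1)\dl$ free check sockets. The candidate is a schedule if and only if each $x_t$ takes exactly one socket of $C_t$ and none of $C_{t+1},\dots,C_j$. If this has held before step $t$, then all sockets of $C_t,\dots,C_j$ are still free, so it holds at step $t$ with probability
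\[
\dr\binom{F_t-(j-t+1)\dr}{\dl-1}\bigg/\binom{F_t}{\dl}=\rho_t .
\]
Hence a schedule exists with conditional probability at most $\min\{1,\ j!\,(m-c)_j\prod_{t=1}^j\rho_t\}$. Multiply by $\binom mc\hat p(a,0,c)$ and sum over $c$. The result is \eqref{eq:L}, because
\[
\binom mc\,j!\,(m-c)_j=\binom m{c+j}\prod_{t=1}^{j}t(c+t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bp}}
Suppose that BP decoding fails. It halts on a nonempty joint stopping set that avoids $\cD$, and by the choice of $\cD$ this set has at least $\nu_{\min}$ elements. Let $\cA$ be a largest joint stopping set in the whole of $\cV$, with dummy VNs allowed, and let $\cX=\cX(\cA)$. Then $|\cA|\ge\nu_{\min}$. By Lemma~\ref{lem:max}, the events of Lemmas~\ref{lem:batch} and~\ref{lem:ldpc} both occur for $(\cA,\cX)$, and $|\cX|\le s_{\max}(|\cA|)$.

For a fixed pair of sets, the first event depends only on the batches and the second only on the LDPC graph, so they are independent. There are $\binom Ka\binom{K-a}{j}$ pairs of sizes $(a,j)$. The union bound now gives \eqref{eq:short}.

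It remains to match \eqref{eq:short} with \eqref{eq:original}. Write $v=K-a$ and $u=v-j$. For $0\le k\le v$,
\[
\alpha_v\sum_{d=0}^{k}\Phi^{(v)}_d\frac{\binom kd}{\binom vd}=\alpha_k .
\]
This follows by cancellation if $\alpha_v>0$, and both sides vanish if $\alpha_v=0$. By \eqref{eq:U} and the binomial theorem,
\[
\sum_{b=0}^{n}\binom nb\beta_a^{\,b}\alpha_v^{\,n-b}\,U(u;v,n-b,\bm\Phi^{(v)})
=\binom vu\sum_{k=0}^{u}(-1)^{u-k}\binom uk(\beta_a+\alpha_k)^n=\binom vjW(a,j).
\]
Since $L(a,j)=0$ for $a<\nu_{\min}$, the right-hand side of \eqref{eq:short} equals $f_{\rm BP}$.\qed

\begin{remark}
It matters that $\cA$ may contain dummy VNs. If $\cA$ were the set left by the decoder, a dummy VN could lie in $\cX(\cA)$ without any L-CN determining it, and a schedule need not exist. This case is not discussed in~\cite{ZYJZ}, where expurgation enters through the initial condition of a recursion. The proof above shows that the bound stated there covers it.
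\end{remark}

\section{Derivation of the Bound for ML Decoding}\label{app:ml}
We prove Theorem~\ref{thm:ml}. Say that a batch \emph{annihilates} $\bv$ if $\bv_{\cI}\bG\bH=\mathbf 0$. By linearity, ML decoding fails if and only if all batches annihilate some nonzero word of the precode.

Fix $\bv$ of weight $w\ge1$. A batch misses the support of $\bv$ with probability $\alpha_{K-w}$, and it then annihilates $\bv$. Otherwise $\bv_{\cI}\bG\bH$ is uniform in the row space of $\bH$, so it vanishes with probability $\sum_sh_sq^{-s}$. Thus all batches annihilate $\bv$ with probability $\tilde\pi_w^{\,n}$. Split this event into two cases.
\begin{enumerate}
\item All batches miss the support of $\bv$. This has probability $\alpha_{K-w}^{\,n}$, and the event depends only on the support.
\item All batches annihilate $\bv$, but some batch meets its support. This has probability $\tilde\pi_w^{\,n}-\alpha_{K-w}^{\,n}$, and the event depends only on the line $\mathbb{F}_q\bv$.
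\end{enumerate}
Condition on the precode, and let $N_w$ be its number of words of weight $w$. These words lie on $N_w/(q-1)$ lines and have at most $\min\{N_w/(q-1),\binom Kw\}$ distinct supports. Apply the union bound over supports in the first case and over lines in the second. Averaging over the precode gives \eqref{eq:ml}, since $\mathbb{E}[N_w]=A_w$ and the expectation of a minimum is at most the minimum of the expectations.

Formula \eqref{eq:we} is known (see \cite[Sec.~III]{YHCZQ}), and we recall its derivation. The $\dr$-tuples over $\mathbb{F}_q$ with zero sum have weight enumerator $q^{-1}\sum_\chi\bigl(1+x\sum_{y\ne0}\chi(y)\bigr)^{\dr}=g(x)$, where $\chi$ runs over the additive characters of $\mathbb{F}_q$. For a fixed $\bv$ of weight $w$, the products of label and symbol at the check sockets form a uniform element of the $\binom{K\dl}{w\dl}(q-1)^{w\dl}$ vectors of weight $w\dl$. Exactly $\coef\{g(x)^m,x^{w\dl}\}$ of these vectors satisfy all $m$ checks. Multiplying the ratio by the number $\binom Kw(q-1)^w$ of choices of $\bv$ gives \eqref{eq:we}.\qed

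\end{document}
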